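\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\Kin}{\mathcal{L}}
\newcommand{\Q}{\mathsf{Q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Differentiability of the effective Lagrangian: a short proof]
{A short proof of differentiability of the effective Lagrangian
in dynamic Poissonian environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short self-contained proof of the theorem of Bakhtin and Dow on
differentiability of the effective Lagrangian in a dynamic Poissonian
environment, including their formula for the gradient. It rests on one
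inequality valid for all paths and uses no property of minimizers.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Let $L$ be a convex kinetic energy on $\R^d$, and let $F$ be a potential on
$\R\times\R^d$ formed by placing i.i.d.\ bumps of arbitrary sign at
Poisson points. The action of a path $\gamma:[0,T]\to\R^d$ is
\[
A(\gamma)=\int_0^T\big[L(\dot\gamma_t)+F(t,\gamma_t)\big]\,dt.
\]
The least action needed to travel from $0$ to $Tv$ in time $T$ is
$T\Lambda(v)+o(T)$, where the nonrandom convex function $\Lambda$ is the
effective Lagrangian. Bakhtin and Dow \cite[Theorem~2.2]{BD23b} proved that
$\Lambda$ is differentiable everywhere and expressed $\nabla\Lambda(v)$ as a
time average along minimizers.

The purpose of this paper is to give a simpler proof of that theorem under the
same assumptions (Theorem~\ref{thm:main}). We also prove the existence of
$\Lambda$ (Theorem~\ref{thm:shape}) and the consequence for
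Hamilton--Jacobi--Bellman (HJB) equations (Theorem~\ref{thm:hjb}). Beyond basic
facts on Poisson processes and convex functions, the proofs of these three
theorems use only Kingman's subadditive ergodic theorem.

The argument yields slightly more than the original statement. The formula for
$\nabla\Lambda$ holds along all paths whose action is within $o(T)$ of the
optimum, and $\nabla\Lambda$ is locally Lipschitz if $L\in C^2$
(Remark~\ref{rem:lip}).

\subsection{Background}
Shape functions of random variational problems are convex by subadditivity, and
for a large class of models they are expected to be differentiable and strictly
convex, see \cite{BK18}. For quadratic $L$ and potentials that are white in
time, shear invariance determines $\Lambda$ up to a constant \cite{BCK14}.
Bakhtin and Dow discovered that small shears give differentiability for general
$L$, first in discrete time \cite{BD23a} and then in the present model
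\cite{BD23b}. Planar lattice models have recently been treated by different
methods in the preprints \cite{OAI26} and \cite{JRAS26}.

The proof in \cite{BD23b} expands the action in the shear parameter along a
minimizer. Much of that paper is devoted to this minimizer and to the Taylor
remainder along it. This takes:
\begin{enumerate}
\item a measurable selection of minimizers, whose law is then transferred
between the original and the sheared environments (Lemma~3.2 and Section~7
there);
\item a shape function with two additional parameters, whose concavity bounds
the kinetic action of minimizers (Proposition~3.1 and Lemma~3.4);
\item a lattice animal theorem from \cite{LW10}, applied separately to the
potential and to its second derivatives, with estimates on the number of cells
that a minimizer visits before and after a shear (Sections~4, 6, and~7).
\end{enumerate}
The later general criterion of \cite{BD24} takes the bound on the remainder
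along minimizers as a hypothesis and, for the present model, refers to
\cite{BD23b} for its verification. Bakhtin and Edidin \cite{BE26} extend the
method to piecewise smooth $L$ in a discrete time model with nonnegative
weights, again working with measurably chosen minimizers.

Here we bound the remainder along \emph{every} path by the action of that same
path (Proposition~\ref{prop:key}). The action of a nearly optimal path is known
from the definition of $\Lambda$, so nothing is left to estimate. Steps (1)
and~(2) disappear, and step (3) is replaced by a single computation of an
expectation (Lemma~\ref{lem:mass}).

Several ingredients are borrowed. The shear is due to \cite{BD23a,BD23b}, and we
apply it directly between two nearby slopes as in \cite{BD24}. Superlinearity of
$L$ is used to absorb the potential as in \cite[Lemma~4.6]{BD23b}. The final
comparison with a subgradient is the idea of \cite[Lemma~3.3]{BD23b}.
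Lemma~\ref{lem:mass} is an easy case of the linear bounds for greedy animals and
paths \cite{CGGK93,GM08,LW10}, and we prove it by the usual Peierls count.

\section{Set-up}

\subsection{Notational conventions}
The dimension $d\in\N$ is arbitrary. We write $|\cdot|$ for the Euclidean norm,
$\|\cdot\|_\infty$ for the maximum norm of a vector, and $\|\cdot\|$ for the
operator norm of a matrix. The standard basis of $\R^d$ is $e_1,\dots,e_d$. For
functions of $(t,x)\in\R\times\R^d$, the symbols $\nabla$ and $\nabla^2$ refer
to the variable $x$.

\subsection{The variational problem}
For $t<T$, let $\Gamma^{t,T}_{x,y}$ be the set of absolutely continuous paths
$\gamma:[t,T]\to\R^d$ with $\gamma_t=x$ and $\gamma_T=y$. We set
\[
A(\gamma)=\int_t^T\big[L(\dot\gamma_s)+F(s,\gamma_s)\big]\,ds,\qquad
A^{t,T}_{x,y}=\inf_{\gamma\in\Gamma^{t,T}_{x,y}}A(\gamma),\qquad
A^T_*(v)=A^{0,T}_{0,Tv}.
\]
A \emph{path from the origin} is an element of $\Gamma^{0,T}_{0,y}$ for some
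$T>0$ and $y\in\R^d$. A family of paths $\gamma^T\in\Gamma^{0,T}_{0,Tv}$, $T>0$,
is \emph{asymptotically optimal} for $v$ if $A(\gamma^T)=A^T_*(v)+o(T)$ as
$T\to\infty$. No measurability is required of such a family.

\subsection{The random potential}
Fix a compact set $K\subset\R^{1+d}$ and a number $R\ge2$ with
$K\subset[-R,R]^{1+d}$. Let $\mathscr C$ consist of the functions
$\varphi:\R\times\R^d\to\R$ supported in $K$ for which $\varphi$,
$\nabla\varphi$, and $\nabla^2\varphi$ exist and are continuous, with the norm
\[
\|\varphi\|_{\mathscr C}=\sup|\varphi|+\sup|\nabla\varphi|
+\sup\|\nabla^2\varphi\|.
\]
Let $\Q$ be a probability measure on $\mathscr C$ such that, for some
$\lambda>0$,
\begin{equation}\label{eq:moment}
\kappa:=\int e^{\lambda\|\varphi\|_{\mathscr C}}\,\Q(d\varphi)<\infty.
\end{equation}
The environment is a Poisson process $\NN=\sum_i\delta_{(t_i,x_i,\varphi_i)}$ on
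$\R\times\R^d\times\mathscr C$ with intensity $dt\otimes dx\otimes\Q$.
Discarding a null event, we assume that each bounded set contains finitely many
points $(t_i,x_i)$. The potential and an auxiliary vector field are then the
continuous functions
\[
F(t,x)=\sum_i\varphi_i(t-t_i,x-x_i),\qquad
\Theta(t,x)=\sum_i(t-t_i)\nabla\varphi_i(t-t_i,x-x_i).
\]
To display the environment, we write $A(\gamma;\NN)$ and $A^T_*(v;\NN)$.

\subsection{The generalized kinetic energy}
The function $L:\R^d\to\R$ is convex and twice differentiable, and for some
$\delta_0\in(0,1)$,
\begin{equation}\label{eq:L}
\lim_{|u|\to\infty}\frac{L(u)}{|u|}=+\infty,\qquad
\limsup_{|u|\to\infty}\ \sup_{|h|\le\delta_0}
\frac{\|\nabla^2L(u+h)\|}{L(u)}<\infty.
\end{equation}
The assumptions on $F$ and $L$ are those of \cite{BD23b}.

\subsection{Results}

\begin{theorem}\label{thm:shape}
There is a nonrandom convex function $\Lambda:\R^d\to\R$, depending only on $L$
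and $\Q$, such that for each $v\in\R^d$, almost surely
$A^T_*(v)/T\to\Lambda(v)$ as $T\to\infty$. Moreover,
$\Lambda(v)/|v|\to+\infty$ as $|v|\to\infty$.
\end{theorem}

The main theorem is the following.

\begin{theorem}\label{thm:main}
The function $\Lambda$ is differentiable at every $v\in\R^d$. For each $v$,
there is an event of probability one on which all asymptotically optimal
families $(\gamma^T)$ for $v$ satisfy
\begin{equation}\label{eq:formula}
\nabla\Lambda(v)=\lim_{T\to\infty}\frac1T\int_0^T
\big[\nabla L(\dot\gamma^T_t)+\Theta(t,\gamma^T_t)\big]\,dt.
\end{equation}
\end{theorem}

In particular, \eqref{eq:formula} holds for every choice of minimizers, so this
statement contains \cite[Theorem~2.2]{BD23b}. Minimizers do exist (see
Remark~\ref{rem:tonelli}), but we will not need them.

\begin{theorem}\label{thm:hjb}
Let $\overline U(t,x)=t\Lambda(x/t)$ and
$\overline H(p)=\sup_{v}\{\langle p,v\rangle-\Lambda(v)\}$. For each $t>0$ and
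$x\in\R^d$, almost surely
$\epsilon A^{0,t/\epsilon}_{0,x/\epsilon}\to\overline U(t,x)$ as
$\epsilon\searrow0$. The function $\overline H$ is strictly convex, and
$\overline U$ is a $C^1$ solution, hence also a viscosity solution, of
\begin{equation}\label{eq:hjb}
\partial_t\overline U+\overline H(\nabla\overline U)=0,\quad t>0,\qquad
\lim_{t\searrow0}\overline U(t,x)=
\begin{cases}0,&x=0,\\+\infty,&x\ne0.\end{cases}
\end{equation}
\end{theorem}

Section~\ref{sec:main} derives Theorem~\ref{thm:main} from
Lemma~\ref{lem:mass} and Theorem~\ref{thm:shape}. These two statements are
proved in Sections~\ref{sec:mass} and~\ref{sec:shape}, without using
Theorem~\ref{thm:main}. Section~\ref{sec:hjb} contains the proof of
Theorem~\ref{thm:hjb}.

\section{Proof of the Main Theorem}\label{sec:main}

\subsection{The sheared environment}
For $h\in\R^d$, we shear paths and Poisson points, leaving the bumps
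$\varphi_i$ unchanged:
\[
(\Xi_h\gamma)_t=\gamma_t+th,\qquad
\Xi_h\NN=\sum_i\delta_{(t_i,\,x_i+t_ih,\,\varphi_i)}.
\]
The map $(t,x)\mapsto(t,x+th)$ preserves Lebesgue measure, so $\Xi_h\NN$ is a
Poisson process with the same intensity as $\NN$. If
$\gamma\in\Gamma^{0,T}_{0,Tv}$, then $\Xi_h\gamma\in\Gamma^{0,T}_{0,T(v+h)}$ and
\begin{equation}\label{eq:sheared}
A(\Xi_h\gamma;\Xi_h\NN)=\int_0^T\Big[L(\dot\gamma_t+h)
+\sum_i\varphi_i\big(t-t_i,\,\gamma_t-x_i+(t-t_i)h\big)\Big]\,dt.
\end{equation}
Differentiating the integrand at $h=0$ leads to the vector
\[
G(\gamma)=\int_0^T\big[\nabla L(\dot\gamma_t)+\Theta(t,\gamma_t)\big]\,dt.
\]

\subsection{The main idea}
For a path $\gamma$ from the origin, let $I(\gamma)$ be the set of indices $i$
such that $\|(t,\gamma_t)-(t_i,x_i)\|_\infty\le2R$ for some $t\in[0,T]$. We
define the \emph{kinetic action} and the \emph{mass} of $\gamma$ by
\[
\Kin(\gamma)=\int_0^TL(\dot\gamma_t)\,dt,\qquad
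M(\gamma)=R^3\sum_{i\in I(\gamma)}\|\varphi_i\|_{\mathscr C}.
\]
The mass bounds both the potential part of the action and its Taylor remainder
in~\eqref{eq:sheared}. It grows at most linearly in the length of the path, so
after a constant is added to $L$, it is essentially at most half of the kinetic
action. The action then controls both $\Kin$ and $M$, and with them the entire
remainder. This gives an upper bound on $\Lambda(v+h)$ that is affine up to
$o(|h|)$, which for a convex function forces differentiability.

\subsection{An inequality for all paths}
We need one estimate on the environment.

\begin{lemma}\label{lem:mass}
There are a constant $q\ge1$ and an integrable random variable $Z\ge0$, neither
depending on $L$, such that every path $\gamma:[0,T]\to\R^d$ from the origin
satisfies
\[
M(\gamma)\le q\int_0^T(1+|\dot\gamma_t|)\,dt+Z.
\]
\end{lemma}

Adding a constant $c>0$ to $L$ preserves \eqref{eq:L}, adds $cT$ to the action
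of each path on $[0,T]$, and adds $c$ to $\Lambda$. This does not affect the
claims of Theorems~\ref{thm:shape} and~\ref{thm:main}. By superlinearity, we may
therefore assume in their proofs that
\begin{equation}\label{eq:normal}
L(u)\ge2q(1+|u|),\qquad u\in\R^d.
\end{equation}
Lemma~\ref{lem:mass} now gives $M\le\frac12\Kin+Z$. Each bump acts on a path
for a time at most $2R\le R^3$, and only if its index is in $I(\gamma)$, so
$|\int_0^TF(t,\gamma_t)\,dt|\le M(\gamma)$. Hence, on $\{Z<\infty\}$, all paths
from the origin satisfy
\begin{equation}\label{eq:coercive}
A\ge\tfrac12\Kin-Z
\qquad\text{and}\qquad
\Kin+M\le\tfrac32\Kin+Z\le3A+4Z.
\end{equation}

\begin{proposition}\label{prop:key}
There is a nonrandom function $\rho:(0,\delta_0]\to(0,\infty)$, with
$\rho(r)\to0$ as $r\searrow0$, that has the following property. On
$\{Z<\infty\}$, for every path $\gamma$ from the origin with $A(\gamma)<\infty$,
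the vector $G(\gamma)$ is well defined, and for $0<|h|\le\delta_0$,
\begin{equation}\label{eq:key}
\big|A(\Xi_h\gamma;\Xi_h\NN)-A(\gamma)-\langle G(\gamma),h\rangle\big|
\le|h|\,\rho(|h|)\,\big(3A(\gamma)+4Z\big).
\end{equation}
\end{proposition}

\begin{proof}
Set
\[
\rho(r)=r+\sup_{u\in\R^d}\ \sup_{|h|\le r}
\frac{|\nabla L(u+h)-\nabla L(u)|}{L(u)}.
\]
For $u$ outside a sufficiently large fixed ball, the ratio is at most $Cr$ by
\eqref{eq:L} and the mean value inequality. For $u$ in that ball, it is bounded
and tends to zero uniformly as $r\searrow0$, because $L\ge1$ and $\nabla L$ is
uniformly continuous on compact sets. Thus $\rho$ is finite and $\rho(r)\to0$.
By the mean value theorem,
\begin{equation}\label{eq:taylorL}
|L(u+h)-L(u)-\langle\nabla L(u),h\rangle|\le|h|\,\rho(|h|)\,L(u).
\end{equation}
Taking $h$ of length $\delta_0$ opposite to $\nabla L(u)$ and using
$L(u+h)\ge0$, we get $|\nabla L|\le(\delta_0^{-1}+\rho(\delta_0))L$. So the
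integral defining $G(\gamma)$ converges absolutely.

For the $i$-th bump, write $s=t-t_i$ and $y=\gamma_t-x_i$. Taylor's formula
gives
\begin{equation}\label{eq:taylorphi}
|\varphi_i(s,y+sh)-\varphi_i(s,y)-s\langle\nabla\varphi_i(s,y),h\rangle|
\le\tfrac12s^2|h|^2\|\varphi_i\|_{\mathscr C}.
\end{equation}
Since $|h|\le1$, the left-hand side vanishes unless $|s|\le R$ and
$\|y\|_\infty\le2R$. Its integral over $t\in[0,T]$ is therefore zero for
$i\notin I(\gamma)$ and at most $R^3|h|^2\|\varphi_i\|_{\mathscr C}$ for
$i\in I(\gamma)$. Inserting \eqref{eq:taylorL} and \eqref{eq:taylorphi} into
\eqref{eq:sheared}, we bound the left-hand side of \eqref{eq:key} by
\[
|h|\rho(|h|)\Kin(\gamma)+|h|^2M(\gamma)
\le|h|\rho(|h|)\big(\Kin(\gamma)+M(\gamma)\big),
\]
and \eqref{eq:coercive} completes the proof.
\end{proof}

\subsection{Main proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $v$. Since $\Lambda$ is finite and convex, there is $p\in\R^d$ such that
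$\Lambda(v+h)-\Lambda(v)\ge\langle p,h\rangle$ for all $h$. For
$0<|h|\le\delta_0$, let $\Omega_h$ be the event on which
\[
Z<\infty,\qquad\frac1TA^T_*(v;\NN)\to\Lambda(v),\qquad
\frac1TA^T_*(v+h;\Xi_h\NN)\to\Lambda(v+h).
\]
It has probability one, because Theorem~\ref{thm:shape} applies to both $\NN$
and $\Xi_h\NN$.

On $\Omega_h$, take any asymptotically optimal family $(\gamma^T)$ for $v$, and
set $g_T=G(\gamma^T)/T$. We have $A(\gamma^T)/T\to\Lambda(v)$ and
$A^T_*(v+h;\Xi_h\NN)\le A(\Xi_h\gamma^T;\Xi_h\NN)$. Dividing \eqref{eq:key} by
$T$ and letting $T\to\infty$, we obtain
\begin{equation}\label{eq:squeeze}
\langle p,h\rangle\le\Lambda(v+h)-\Lambda(v)
\le\liminf_{T\to\infty}\langle g_T,h\rangle+3|h|\rho(|h|)\Lambda(v).
\end{equation}

Let $\Omega_*$ be the intersection of the countably many events $\Omega_h$ with
$h=\pm e_j/k$, where $1\le j\le d$ and $k\ge1/\delta_0$ is an integer. On
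$\Omega_*$, multiplying \eqref{eq:squeeze} by $k$ and letting $k\to\infty$ gives
\[
\limsup_{T\to\infty}\langle g_T,e_j\rangle\le\langle p,e_j\rangle
\le\liminf_{T\to\infty}\langle g_T,e_j\rangle,\qquad j=1,\dots,d.
\]
Thus $g_T\to p$ on $\Omega_*$, for every asymptotically optimal family.

Now let $0<|h|\le\delta_0$ be arbitrary. Choose an outcome in
$\Omega_*\cap\Omega_h$ and an asymptotically optimal family, which exists by the
definition of the infimum. Then \eqref{eq:squeeze} becomes the nonrandom
inequality
\begin{equation}\label{eq:final}
0\le\Lambda(v+h)-\Lambda(v)-\langle p,h\rangle\le3|h|\rho(|h|)\Lambda(v).
\end{equation}
Hence $\Lambda$ is differentiable at $v$ with $\nabla\Lambda(v)=p$, and the
convergence $g_T\to p$ is~\eqref{eq:formula}.
\end{proof}

\begin{remark}\label{rem:lip}
If $\nabla^2L$ is locally bounded, then $\rho(r)\le Cr$ on $(0,\delta_0]$.
Denote the middle expression in \eqref{eq:final} by $D(v,h)$. For
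$|h'|=|h|\le\delta_0/2$,
\begin{align*}
\langle\nabla\Lambda(v+h)-\nabla\Lambda(v),h'\rangle
&=D(v,h+h')-D(v,h)-D(v+h,h')\\
&\le12C\Lambda(v)|h|^2.
\end{align*}
So $\nabla\Lambda$ is locally Lipschitz.
\end{remark}

\begin{remark}\label{rem:tonelli}
On $\{Z<\infty\}$, the infimum $A^T_*(v)$ is attained, by Tonelli's classical
argument. Along a minimizing sequence, $\Kin$ is bounded by \eqref{eq:coercive},
so the velocities are uniformly integrable by \eqref{eq:L}. A subsequence
converges uniformly and weakly in $W^{1,1}$. Along it the potential term
converges, and the convex kinetic term is lower semicontinuous.
\end{remark}

\section{A Bound on the Mass of a Path}\label{sec:mass}

\begin{proof}[Proof of Lemma~\ref{lem:mass}]
Let $\mathcal W_n$ be the set of walks $z=(z_0,\dots,z_{n-1})$ in $\Z^{1+d}$
with $z_0=0$ and $\|z_{k+1}-z_k\|_\infty\le1$. There are at most $3^{(d+1)n}$ of
them. For $z\in\mathcal W_n$, put
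\[
U_z=\bigcup_{k=0}^{n-1}\big(z_k+[-2R-2,2R+2]^{1+d}\big),\qquad
m_z=\sum_{i:\,(t_i,x_i)\in U_z}\|\varphi_i\|_{\mathscr C}.
\]
The sum $m_z$ has a Poisson number of i.i.d.\ terms, the mean number being
$\operatorname{vol}U_z\le(4R+4)^{d+1}n$. By \eqref{eq:moment},
$\E e^{\lambda m_z}=\exp((\kappa-1)\operatorname{vol}U_z)$. So, with
$b=1+(d+1)\log3+(\kappa-1)(4R+4)^{d+1}$, the random variable
\[
S=\sum_{n\ge1}\sum_{z\in\mathcal W_n}e^{\lambda m_z-bn}
\]
satisfies $\E S\le\sum_{n\ge1}e^{-n}<\infty$. Since $a\le e^a$ for all $a\in\R$,
\begin{equation}\label{eq:walks}
\lambda m_z\le bn+S,\qquad n\ge1,\ z\in\mathcal W_n.
\end{equation}

Given a path $\gamma$ from the origin, let
$\ell(t)=\int_0^t(1+|\dot\gamma_s|)\,ds$ and $n=\lceil\ell(T)\rceil$. For
$0\le k\le n-1$, define $\tau_k$ by $\ell(\tau_k)=k$, and obtain $z_k$ by
rounding down all coordinates of $(\tau_k,\gamma_{\tau_k})$. Since
$\|(t,\gamma_t)-(s,\gamma_s)\|_\infty\le|\ell(t)-\ell(s)|$, we have
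$z\in\mathcal W_n$, and each point $(t,\gamma_t)$ is within distance $2$ of some
$z_k$ in the maximum norm. Hence $(t_i,x_i)\in U_z$ for all $i\in I(\gamma)$,
and \eqref{eq:walks} gives
\[
M(\gamma)\le R^3m_z\le\frac{R^3}{\lambda}\big(b\,\ell(T)+b+S\big).
\]
The lemma follows with $q=\max\{1,R^3b/\lambda\}$ and $Z=R^3(b+S)/\lambda$.
\end{proof}

\section{Proof of the Shape Theorem}\label{sec:shape}

This is the standard subadditivity argument. We keep the normalization
\eqref{eq:normal}.

First, $A^{t,T}_{x,y}$ is a measurable function of $\NN$. Indeed, the pairs
$(\gamma,\int_t^TL(\dot\gamma_s)\,ds)$, for $\gamma\in\Gamma^{t,T}_{x,y}$ with
finite kinetic action, form a nonrandom subset of the separable space
$C([t,T];\R^d)\times\R$. As $F$ is continuous, the infimum may be taken over a
fixed countable dense set of these pairs.

We use Kingman's theorem \cite{Kin68} in the following form. \emph{Let $\theta$
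be an ergodic measure preserving map of a probability space, and let $X_n$ be
integrable random variables with $X_{m+n}\le X_m+X_n\circ\theta^m$ and
$\inf_n\E X_n/n>-\infty$. Then $X_n/n\to\inf_n\E X_n/n$ almost surely.}

Fix $v$, let $X_n=A^n_*(v)$, and let $\theta$ translate the Poisson points by
$-(1,v)$. This map preserves the law of $\NN$. It is mixing, hence ergodic,
because the restrictions of $\NN$ to disjoint regions are independent.
Subadditivity follows by concatenating paths. The variables
\[
Y_n=\int_n^{n+1}\big(L(v)+|F(t,tv)|\big)\,dt
\]
are identically distributed, and they are integrable since
$\E|F(0,0)|\le(2R)^{d+1}\int\|\varphi\|_{\mathscr C}\,\Q(d\varphi)$. Using
\eqref{eq:coercive} and Jensen's inequality for the lower bound, and the
straight path for the upper bound, we get
\[
\tfrac12nL(v)-Z\le X_n\le Y_0+\dots+Y_{n-1}.
\]
So Kingman's theorem applies, and $X_n/n$ converges almost surely to the finite
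constant $\Lambda(v)=\inf_n\E X_n/n$. The lower bound shows that
$\Lambda\ge L/2$, so $\Lambda$ is superlinear.

For $n\le T\le n+1$, extending paths by straight segments gives
\[
X_{n+1}-Y_n\le A^T_*(v)\le X_n+Y_n.
\]
By the Borel--Cantelli lemma, $Y_n/n\to0$ almost surely. Hence
$A^T_*(v)/T\to\Lambda(v)$ almost surely as $T\to\infty$ through real values.

Finally, let $v=\alpha v_1+(1-\alpha)v_2$ with $0<\alpha<1$. Then
\[
A^T_*(v)\le A^{\alpha T}_*(v_1)+A^{\alpha T,T}_{\alpha Tv_1,Tv},
\]
and the last term has the law of $A^{(1-\alpha)T}_*(v_2)$. Dividing by $T$ and
taking limits in probability, we obtain
$\Lambda(v)\le\alpha\Lambda(v_1)+(1-\alpha)\Lambda(v_2)$. \qed

\section{Proof of the Homogenization Result}\label{sec:hjb}

The convergence in Theorem~\ref{thm:hjb} is Theorem~\ref{thm:shape} with
$T=t/\epsilon$ and $v=x/t$. Superlinearity of $\Lambda$ gives the initial
condition in \eqref{eq:hjb}. It also shows that the supremum defining
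$\overline H(p)$ is finite and attained. By Theorem~\ref{thm:main} and
convexity, it is attained at $v$ if and only if $p=\nabla\Lambda(v)$.

A differentiable convex function on $\R^d$ is $C^1$
\cite[Corollary~25.5.1]{Roc70}, so $\overline U$ is $C^1$ for $t>0$. With
$v=x/t$,
\[
\nabla\overline U=\nabla\Lambda(v),\qquad
\partial_t\overline U=\Lambda(v)-\langle\nabla\Lambda(v),v\rangle
=-\overline H(\nabla\Lambda(v)),
\]
which is the equation in \eqref{eq:hjb}.

To prove strict convexity, suppose that $p=\alpha p_1+(1-\alpha)p_2$ and
$\overline H(p)=\alpha\overline H(p_1)+(1-\alpha)\overline H(p_2)$ for some
$0<\alpha<1$. Let $v$ attain the supremum for $p$. The inequalities
$\overline H(p_j)\ge\langle p_j,v\rangle-\Lambda(v)$, $j=1,2$, average to an
equality, so both are equalities. Therefore $p_1=\nabla\Lambda(v)=p_2$. \qed

\end{document}
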